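\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{Near-optimal hierarchical matrix approximation from\\ a constant number of matrix-vector products and few entries}
\author{Claude}
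\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical approximations of an $n\times n$ matrix $A$ are usually built from its entries or from matrix-vector products. In the worst case, the first approach must read $\Omega(n^2)$ entries. The second needs $\Omega(k\log(n/k)+k/\eps)$ products for rank $k$ and relative error $1+\eps$, and it needs the transpose. We show that both barriers disappear when the two kinds of access are combined.

For every $q\ge1$, we compute a $(1+\eps)$-optimal HODLR or $\cH$-matrix approximation of an arbitrary matrix from $q$ Gaussian products with $A$ and $\widetilde O(n^{1+2/(q+2)}k/\eps+nk/\eps^3)$ entries. The number of products can be chosen independently of $n$, $k$ and $\eps$, and $A^\T$ is never applied. One product already makes the number of entries subquadratic. With $O(\log n/\log\log n)$ products it is nearly linear, and optimal in $n$ and $k$ up to logarithms. Similar query bounds hold for every closed subfamily, including HSS and $\mathcal H^2$ matrices.

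The algorithm is a randomized cross approximation in which all blocks choose pivots against a common clock. The products only propose pivots. A rejection step makes the accepted pivots agree, with high probability, with a process that is independent of the products. One very small sketch can therefore be reused through all steps and all levels.
\end{abstract}

\section{Introduction}

A hierarchical matrix is divided into blocks of many sizes, each of low rank. Such matrices can be stored, applied and approximately inverted in nearly linear time, and they underlie many fast methods for integral and differential equations \cite{Hac15}. We treat the standard formats together.

\begin{definition}
A \emph{block partition} $\cP$ is a partition of $[n]\times[n]$ into rectangles $I_b\times J_b$. It has \emph{overlap} $\Delta$ if each index lies in at most $\Delta$ of the sets $I_b$ and in at most $\Delta$ of the sets $J_b$. We write $A_b$ for the submatrix of $A$ on block $b$, and $\cH(\cP,k)$ for the set of matrices with rank at most $k$ on every block.
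\end{definition}

Hierarchical off-diagonal low-rank (HODLR) matrices have $\Delta\le\log_2(n/k)+2$. For $\cH$-matrices with balanced cluster trees and a bounded sparsity constant, $\Delta=O(\log n)$. Dense leaf blocks with a side of length at most $k$ satisfy the rank condition automatically.

There are two traditional ways to compress a matrix into such a format. \emph{Cross approximation} reads a few rows and columns of each block \cite{Beb00,Tyr00}. It is cheap and widely used, but it cannot have a worst-case guarantee, because it may never see the entries that matter. \emph{Peeling} uses products with $A$ and $A^\T$ \cite{LLY11}. Chen, Duman Keles, Halikias, Musco, Musco and Persson \cite{CDH25} proved that a form of peeling finds a $(1+\eps)$-optimal HODLR approximation with $O(k\log^4(n/k)/\eps^3)$ products. They also proved that $\Omega(k\log(n/k)+k/\eps)$ products are necessary. Later work treats hierarchically semi-separable (HSS) matrices \cite{ACD25}, $\mathcal H^2$ matrices \cite{Yes26}, and prescribed tolerances \cite{BAC26}. Without the transpose, even constant-factor low-rank approximation needs $n$ products \cite{HHT26}.

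Often both kinds of access are available. The entries of a kernel matrix come from a formula, and a product costs one run of a fast multipole method. Martinsson's HSS algorithm \cite{Mar11} was designed for this \emph{partially matrix-free} setting. It uses $O(k)$ products with $A$ and $A^\T$, together with $O(nk)$ entries. We know of no relative-error guarantee for arbitrary matrices in this setting that improves on using one kind of access alone. We ask how many products such a guarantee really requires.

\subsection{Formal problem setup}

Let $[M]_j$ be a best rank-$j$ approximation of $M$, and put $\tau_j(M)=\|M-[M]_j\|_\F^2$. We assume $n\ge2$ and $k\le n$.

\begin{problem}\label{prob}
Given $\cP$, $k$ and $\eps\in(0,1)$, and access to $A\in\R^{n\times n}$ through entry queries and products $x\mapsto Ax$, find $\widetilde A\in\cH(\cP,k)$ with
\[
\|A-\widetilde A\|_\F\le(1+\eps)\,\opt,\qquad
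\opt:=\min_{H\in\cH(\cP,k)}\|A-H\|_\F=\Bigl(\sum_b\tau_k(A_b)\Bigr)^{1/2}.
\]
\end{problem}

Nothing is assumed about $A$. In particular, $\|A\|_\F/\opt$ may be arbitrarily large. We work in exact arithmetic.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\cP$ have overlap $\Delta$, and let $q\ge1$ be an integer. Algorithm~\ref{alg} multiplies $A$ by $q$ independent Gaussian vectors. With probability at least $9/10$, it solves Problem~\ref{prob} after reading
\[
Q=O\Bigl((n\Delta)^{1+\frac2{q+2}}\,\frac{\Delta k\log n}{\eps}+\frac{n\Delta k\log^2n}{\eps^3}\Bigr)
\]
entries and performing $Q\cdot\poly(k,1/\eps,\Delta,q,\log n)$ further operations.
\end{theorem}

For $\Delta=O(\log n)$ and fixed $\eps$, the bounds compare as follows. Here $\widetilde O$ hides powers of $\log n$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & products & needs $A^\T$ & entries\\\hline
entries alone & $0$ & no & $\Theta(n^2)$\\
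products alone \cite{CDH25} & $\Omega(k\log(n/k))$ & yes & $0$\\
Theorem~\ref{thm:main} & $1$ & no & $\widetilde O(n^{5/3}k)$\\
Theorem~\ref{thm:main} & $O(1/\delta)$ & no & $\widetilde O(n^{1+\delta}k)$\\
Theorem~\ref{thm:main} & $O(\log n/\log\log n)$ & no & $\widetilde O(nk)$\\\hline
\end{tabular}
\end{center}

The guarantee passes to formats that impose additional constraints, such as nested bases.

\begin{corollary}\label{cor}
Let $\mathcal S\subseteq\cH(\cP,k)$ be nonempty and closed. From $q$ products and $Q\cdot\poly(1/\eps)$ entries one can determine, with probability at least $9/10$, a matrix $\widetilde S\in\mathcal S$ with $\|A-\widetilde S\|_\F\le(1+\eps)\min_{S\in\mathcal S}\|A-S\|_\F$.
\end{corollary}

Corollary~\ref{cor} bounds queries only. Its last step projects an explicit matrix onto $\mathcal S$, which may be expensive. It was asked in \cite{CDH25} whether $(1+\eps)$-optimal HSS approximation is possible with a number of products independent of $n$. With almost linearly many entries, a constant number suffices. \emph{We do not settle that question for algorithms that cannot read entries.}

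When $A$ has the structure exactly, no trade-off is needed.

\begin{theorem}\label{thm:exact}
Every $A\in\cH(\cP,k)$ can be recovered almost surely from one product and at most $2nk\Delta^2$ entries in expectation.
\end{theorem}

Elementary lower bounds show that a product is needed, and that the last row of the table is optimal in its number of entries up to logarithms.

\begin{theorem}\label{thm:lower}
Consider an adaptive randomized algorithm that solves Problem~\ref{prob} for the HODLR partition with probability at least $9/10$. Suppose it uses at most $q$ products with $A$ or $A^\T$ and at most $Q$ entries. Then $Q+nq\ge nk\lfloor\log_2(n/k)\rfloor$. If $q=0$, then $Q\ge 9n^2/10-1$.
\end{theorem}

\noindent\textbf{Organization.}
Section~\ref{sec:cross} recalls the sampling tools, proves Theorem~\ref{thm:exact}, and explains what goes wrong for approximation. Section~\ref{sec:tech} presents our techniques and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:analysis} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~\ref{sec:lower} proves the lower bounds.

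\section{Cross Approximation}\label{sec:cross}

Throughout, $m_b=|I_b|+|J_b|$ is the cost of reading one row and one column of block $b$. Note that $\sum_bm_b\le2n\Delta$.

\subsection{Low-rank approximation}

\emph{Adaptive sampling} \cite{DRVW06,DV06} builds a row space for a matrix $M$ one row at a time. If $P$ projects onto the span of the rows chosen so far, the next row is drawn with probability proportional to the squared row norms of $M(I-P)$. In terms of $MM^\T$, this is randomly pivoted Cholesky \cite{CETW25}.

Given a matrix $V$ with orthonormal columns, the coefficients $MV$ can be estimated from a few columns of $M$ by leverage score sampling \cite{DMM08}. Let $\gamma\ge1$, and let the \emph{marks} $\theta_j$ be independent and uniform on $[0,1]$. Put $p_j=\min\{1,\gamma\|V_{j,:}\|^2\}$. Let $G$ be diagonal, with $G_{jj}=1/p_j$ if $\theta_j<p_j$ and $G_{jj}=0$ otherwise. Call the fit \emph{regular} if $V^\T GV\succeq\frac12I$, and define
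\[
\textsc{Fit}(M,V,\gamma,\theta)=
\begin{cases}MGV(V^\T GV)^{-1}&\text{if the fit is regular},\\0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:fit}
Let $M$ and $V$ be fixed, and let $V$ have $d$ columns. The fit $X$ reads at most $\gamma d$ columns of $M$ in expectation. It is regular except with probability $de^{-\gamma/8}$, and
\[
\EE\bigl[\mathbf 1_{\rm regular}\|X-MV\|_\F^2\bigr]\le\frac4\gamma\|M(I-VV^\T)\|_\F^2 .
\]
If columns are appended to $V$ and the marks are kept, the set of sampled columns can only grow.
\end{lemma}

\begin{proof}
The first and last claims follow from the definition of $p_j$. The matrix $V^\T GV$ has mean $I$. It is a sum of independent positive semidefinite terms of norm at most $1/\gamma$, once the deterministic terms are split into small pieces. The matrix Chernoff bound \cite{Tro12} therefore gives $\PP[\lambda_{\min}(V^\T GV)<\frac12]\le de^{-\gamma/8}$.

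Put $R=M(I-VV^\T)$. A regular fit satisfies $X-MV=RGV(V^\T GV)^{-1}$. Since $RV=0$,
\[
\EE\|RGV\|_\F^2=\sum_{j:\,p_j>0}(p_j^{-1}-1)\|R_{:,j}\|^2\|V_{j,:}\|^2\le\|R\|_\F^2/\gamma.\qedhere
\]
\end{proof}

\subsection{Exact recovery}

A product shows which rows of the current approximation are wrong, but not in which block. It turns out to be enough to guess the block, favoring those that are cheap to read.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Query $y=A\omega$ for a Gaussian vector $\omega$. Maintain an approximation $B$, initially zero, and call row $i$ \emph{flagged} if $(y-B\omega)_i\ne0$. While some row is flagged, draw a pair $(b,i)$, with $i\in I_b$ flagged, with probability proportional to $1/m_b$. Read row $i$ of $R_b=A_b-B_b$. If it has a nonzero entry, take the first one, in column $j$ say. Read that column, and add $(R_b)_{:,j}(R_b)_{i,:}/(R_b)_{ij}$ to $B_b$. This lowers the rank of $R_b$ by one.

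Only finitely many matrices $B$ can arise. So, almost surely, a row is flagged exactly when that row of $A-B$ is nonzero.

Suppose $f\ge1$ rows are flagged, and let $Z$ be the sum of the weights $1/m_b$ over all eligible pairs. The next step reads at most $\Delta f/Z$ entries in expectation. Each flagged row is nonzero in some $R_b$, so the step lowers $\sum_bm_b\rank(R_b)$ by at least $f/Z$ in expectation. This sum starts at no more than $2n\Delta k$. The expected total cost is therefore at most $2nk\Delta^2$. In particular the procedure ends, and then $B=A$.
\end{proof}

\subsection{Pivoting in the presence of error}

For a general matrix every row stays flagged, so the sizes of the residuals must guide the search. Three difficulties arise.

\emph{Masking.} A row of $(A-B)\Omega$ mixes the residuals of up to $\Delta$ blocks. An unfinished block can conceal a smaller error in another block, whether coarser or finer. The levels cannot simply be processed in order.

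\emph{Scale.} The ratio $\|A\|_\F/\opt$ is unbounded. We cannot afford a new sketch whenever the residual has fallen by some fixed factor.

\emph{Reuse.} If $\Omega$ guides the pivots, then $B$ depends on $\Omega$, and $(A-B)\Omega$ may be small while $A-B$ is not. A union bound over pivot sequences would need a sketch whose width grows at least linearly with $k$.

\section{Techniques}\label{sec:tech}

\subsection{Adaptive sampling against a clock}

We run adaptive sampling in continuous time. Let $P(v)$ project onto the span of the rows of $M$ accepted by time $v$, with $P(0)=0$. Row $i$ is accepted at rate $\|M_{i,:}(I-P(v))\|^2$. Let $N(v)=\rank P(v)$ count the acceptances. We call this \emph{timed pivoting}. It is a Markov chain with finitely many states.

\begin{theorem}\label{thm:timed}
Let $M$ have at most $n$ rows and between $k$ and $n$ columns, and let $v>0$.
\begin{enumerate}
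\item[(a)] $\EE\|[M]_k(I-P(v))\|_\F^2\le k/v$. Consequently, $\EE\|M(I-P(v))\|_\F^2\le\tau_k(M)+k/v$.
\item[(b)] If $v\,\tau_k(M)\le k/\eps$ with $\eps\in(0,1)$, then $\PP[N(v)\ge C(k/\eps)\log n]\le1/(100n^2)$ for an absolute constant $C$.
\end{enumerate}
\end{theorem}

Neither bound depends on $\|M\|$, which removes the difficulty of scale. Part (a) is a continuous-time form of the expected-residual argument of \cite{CETW25}. The proof is in Section~\ref{sec:timed}.

\subsection{A common clock for all blocks}

We slow the clock of block $b$ by the factor $m_b$. At global time $u$, its residual then exceeds the optimum by about $km_b/u$. All blocks thus reach the same error per row at the same time, and none masks another by much.

This choice also controls the cost. Suppose row $i$ is proposed to block $b$ at a rate equal to $1/m_b$ times the squared residual of the \emph{whole} row. A proposal costs $m_b$, so the total cost is at most $\Delta\int\|A-B\|_\F^2\,du$. The integral is governed by the expected numbers of acceptances, which Theorem~\ref{thm:timed}(b) bounds.

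\subsection{Removing the dependence on the sketch}

We propose rows at $K$ times the rate suggested by the sketch. Once a proposed row has been read, its true residual in the block is known exactly, and we accept it with the probability that restores the true rate. This is thinning \cite{LS79}.

Unless the sketch underestimates a would-be pivot by more than a factor $K$, the accepted pivots are exactly those of independent timed pivoting processes. Those processes do not involve $\Omega$. So the sketch has to be accurate only along one trajectory, which is independent of it, and only at the pivots. Each pivot is underestimated with probability at most $(e/K)^{q/2}$. Reading small blocks in full leaves at most $n\Delta/K$ pivots. Balancing these two quantities gives $K\approx(n\Delta)^{2/(q+2)}$.

For a single low-rank matrix, sketches have long been used to estimate sampling probabilities \cite{DR10,CMM17}. Rejection sampling is used in \cite{ETW24} to accelerate randomly pivoted Cholesky, and a small recycled sketch drives the CUR method of \cite{PPNM25}. What is new here is the simultaneous treatment of overlapping blocks, and a worst-case guarantee for a sketch of constant width.

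\section{The Timed Cross Approximation Algorithm}\label{sec:alg}

Fix a sufficiently large absolute constant $C_0$, and set
\[
t=\lceil C_0(k/\eps)\log n\rceil,\quad c=\lceil C_0\log n\rceil,\quad
K=e\,(100n\Delta)^{\frac2{q+2}},\quad W=100\,n\Delta t\,(16K\Delta+c).
\]
Call a block \emph{small} if $\min\{|I_b|,|J_b|\}\le Kt$, and \emph{large} otherwise. The small blocks contain at most $2n\Delta Kt$ entries in total. There are at most $n\Delta/(Kt)$ large blocks.

Each large block carries a matrix $V_b$ with orthonormal columns, and we write $P_b=V_bV_b^\T$. A pair $(b,i)$ is \emph{active} if $b$ is large, $i\in I_b$, and $V_b$ has fewer than $t$ columns. Given the current approximation $B$ and the sketch $Y=A\Omega$, put
\[
\rho_i=\|(Y-B\Omega)_{i,:}\|^2/q .
\]
The main loop has budget $W$. A proposal in block $b$ is charged $m_b$. Each column of block $b$ that is read for the first time is charged $|I_b|$. The loop is left as soon as the next charge would exceed the budget.

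\begin{algorithm}[ht]
\caption{Timed cross approximation}\label{alg}
\begin{algorithmic}[1]
\State Draw $\Omega\in\R^{n\times q}$ with independent standard normal entries, and query $Y=A\Omega$
\State For each small block, read $A_b$ and set $B_b=A_b$
\State For each large block, let $V_b$ be empty, set $B_b=0$, and draw marks $\theta_b$
\While{some active pair has $\rho_i>0$, and the budget permits}
\State Draw an active pair $(b,i)$ with probability proportional to $\rho_i/m_b$
\State Read $A_{i,J_b}$ and form $r=A_{i,J_b}(I-P_b)$
\If{a coin with bias $\min\{1,\|r\|^2/(K\rho_i)\}$ shows heads}
\State Append $r^\T/\|r\|$ to $V_b$
\State Set $B_b=\textsc{Fit}(A_b,V_b,c,\theta_b)\,V_b^\T$, and update $\rho$ on $I_b$
\EndIf
\EndWhile
\For{each large block}
\State With new marks $\theta'_b$, set $X_b=\textsc{Fit}(A_b,V_b,c/\eps^2,\theta'_b)$ and $\widetilde A_b=[X_b]_kV_b^\T$
\EndFor
\State For each small block, compute $\widetilde A_b$ of rank at most $k$ with $\|A_b-\widetilde A_b\|_\F^2\le(1+\eps)\tau_k(A_b)$
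\State \Return $\widetilde A$
\end{algorithmic}
\end{algorithm}

For the small blocks we use Frequent Directions \cite{GLPW16}. It is deterministic and achieves the stated bound in $O(|I_b||J_b|k/\eps)$ operations. The algorithm needs no estimate of $\opt$. The clock appears only in the analysis.

\section{Analysis}\label{sec:analysis}

\subsection{Timed pivoting}\label{sec:timed}

Write $R=M(I-P)$ and $S=RR^\T$. Row $i$ is accepted at rate $S_{ii}$, and accepting it replaces $S$ by
\begin{equation}\label{eq:jump}
S'=S-\frac{Se_ie_i^\T S}{S_{ii}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:timed}(a)]
Let $X(v)=\EE S(v)$. By \eqref{eq:jump}, $\dot X=-\EE S^2=-X^2-\Gamma$, where $\Gamma=\EE(S-X)^2\succeq0$. The matrix $Z(v)=S(0)(I+vS(0))^{-1}$ satisfies $\dot Z=-Z^2$ and $Z(0)=X(0)$. With $L=(X+Z)/2$, the difference $E=Z-X$ obeys
\[
\dot E=-LE-EL+\Gamma,\qquad E(0)=0 .
\]
If $T(v,w)$ is the propagator of the equation $\dot x=-Lx$, then
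\[
E(v)=\int_0^vT(v,w)\Gamma(w)T(v,w)^\T\,dw\succeq0 .
\]
Hence $X(v)\preceq Z(v)\preceq I/v$.

Write $[M]_k=UU^\T M$, where $U$ has at most $k$ orthonormal columns. Then
\[
\EE\|[M]_k(I-P)\|_\F^2=\tr(U^\T XU)\le k/v .
\]
Finally, $[M]_k$ and $M-[M]_k$ have orthogonal column spaces. This gives
\begin{equation}\label{eq:split}
\|M(I-P)\|_\F^2\le\tau_k(M)+\|[M]_k(I-P)\|_\F^2 ,
\end{equation}
and the second claim follows.
\end{proof}

For part (b) we study the sequence of states $S_0,S_1,\dots$ visited by the chain, continued by zeros once it reaches $0$. This sequence is ordinary adaptive sampling. We first need the error-doubling bound of \cite{CETW25}, and include a short proof.

\begin{lemma}\label{lem:double}
$\EE\tr S_k\le2^k\tau_k(M)$.
\end{lemma}

\begin{proof}
Let $R\ne0$ be a residual and let $1\le j\le k$. Let $R'$ be the residual after one more step. It suffices to show that $\EE\tau_{j-1}(R')\le2\tau_j(R)$.

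Suppose the chosen row is $i$. Let $z$ be the unit vector along it, so that $R'=R(I-zz^\T)$. Let $x$ be the unit vector along the projection of $z$ onto the top $j$ right singular vectors of $R$. If that projection vanishes, take any unit vector in their span. With $E=R-[R]_j$,
\[
R'=[R]_j(I-xx^\T)(I-zz^\T)+Rxx^\T(I-zz^\T)+E(I-zz^\T).
\]
The first term has rank at most $j-1$. The other two have orthogonal column spaces. Moreover $\|(I-zz^\T)x\|^2=\|E_{i,:}\|^2/\|R_{i,:}\|^2$. Hence
\[
\tau_{j-1}(R')\le\tau_j(R)+\|R\|_\F^2\,\frac{\|E_{i,:}\|^2}{\|R_{i,:}\|^2}.
\]
Row $i$ is chosen with probability $\|R_{i,:}\|^2/\|R\|_\F^2$, so the last term has mean at most $\|E\|_\F^2=\tau_j(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:timed}(b)]
Put $\tau=\tau_k(M)$ and $D=k+k/\eps$. For a state $S$ define
\[
x(S)=v\tr S,\qquad\Phi(S)=\log\det(I+vS).
\]
Every state satisfies $0\preceq S\preceq S_0$, so its eigenvalues beyond the $k$th sum to at most $\tau$. Treating the top $k$ eigenvalues separately, we obtain
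\begin{equation}\label{eq:two}
\tr\bigl[vS(I+vS)^{-1}\bigr]\le D,\qquad
\Phi\le k\log(1+x/k)+v\tau\le D\log(1+x/D)+D .
\end{equation}

\emph{Drift.} By \eqref{eq:jump} and the matrix determinant lemma,
\[
\frac{\det(I+vS')}{\det(I+vS)}=\frac{[S(I+vS)^{-1}]_{ii}}{S_{ii}} .
\]
Row $i$ is chosen with probability $S_{ii}/\tr S$, so this ratio has mean at most $D/x$. Jensen's inequality gives $\EE\Phi(S')\le\Phi(S)-\log(x/D)$.

Suppose $x\ge eD$. Then $\log(x/D)\ge1$, and \eqref{eq:two} gives $\Phi\le3D\log(x/D)$. Averaging these two lower bounds on $\log(x/D)$ shows that $\log(x/D)\ge(D+\Phi)/(6D)$. Therefore
\begin{equation}\label{eq:drift}
\EE[D+\Phi(S')]\le\Bigl(1-\frac1{6D}\Bigr)(D+\Phi(S))\qquad\text{whenever }x(S)\ge eD.
\end{equation}

\emph{Starting point.} Lemma~\ref{lem:double}, \eqref{eq:two} and Jensen's inequality give
\[
\EE\Phi(S_k)\le k\log(1+2^k/\eps)+k/\eps\le k^2+2k/\eps .
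\]
Thus $\EE[D+\Phi(S_k)]\le(k+3)D$.

\emph{Conclusion.} Let $J$ be the first index $j\ge k$ with $x(S_j)<eD$. Iterating \eqref{eq:drift}, and using $\Phi\ge0$, we get
\[
\PP[J>k+j]\le(k+3)e^{-j/(6D)} .
\]
The trace never increases, so after step $J$ the total acceptance rate is below $eD/v$. The number of further acceptances by time $v$ is therefore dominated by a Poisson variable of mean $eD$. That variable is at least $j$ with probability at most $e^{5D-j}$. Taking $j$ to be a large multiple of $D\log n$ in both bounds proves the claim, since $D\le2k/\eps$.
\end{proof}

\subsection{Coupling with an ideal process}

For each large block $b$ and each $i\in I_b$, let $\Pi_{b,i}$ be a Poisson point process of unit intensity on $[0,\infty)^2$. These processes are independent of one another, of $\Omega$, and of the marks. We process points $(u,y)$ in order of their time $u$. Write $r_{b,i}=A_{i,J_b}(I-P_b)$ for the residual of a row just before that time.

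In the \emph{real process}, a point of an active pair is a proposal if $y<K\rho_i/m_b$. It is accepted if, in addition, $y<\|r_{b,i}\|^2/m_b$. The next proposal is then $(b,i)$ with probability proportional to $\rho_i/m_b$, and it is accepted with probability $\min\{1,\|r_{b,i}\|^2/(K\rho_i)\}$. So the real process is the main loop of Algorithm~\ref{alg}, run without a budget.

In the \emph{ideal process}, a point of an active pair is accepted if and only if $y<\|r_{b,i}\|^2/m_b$. Its subspaces depend only on $A$ and the point processes. In block $b$ it is timed pivoting on $A_b$ with local time $v=u/m_b$, halted after $t$ acceptances. We define $B$ and $\rho$ along the ideal process by the same formulas as in the algorithm.

\begin{lemma}\label{lem:couple}
With probability at least $99/100$, the two processes accept the same points at all times.
\end{lemma}

\begin{proof}
Suppose that $K\rho_i\ge\|r_{b,i}\|^2$ holds just before every ideal acceptance, where $(b,i)$ is the accepted pair. From a common state, every real acceptance is an ideal acceptance. By the supposition, the next ideal acceptance is also a real one. Induction shows that the processes agree.

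Now condition on the point processes and the marks. This fixes all the ideal acceptances, and the matrix $B$ before each of them. There are at most $t\cdot n\Delta/(Kt)=n\Delta/K$ acceptances. The rows of $B_b$ lie in the span of $V_b$, so
\[
\|(A-B)_{i,:}\|^2\ge\|(A-B)_{i,J_b}\|^2\ge\|r_{b,i}\|^2>0 .
\]
The matrix $\Omega$ is still standard Gaussian, so $\rho_i$ is distributed as $\|(A-B)_{i,:}\|^2\chi_q^2/q$. The Chernoff bound gives $\PP[\chi_q^2/q<1/K]\le(e/K)^{q/2}$. The supposition therefore fails with probability at most
\[
\frac{n\Delta}K\Bigl(\frac eK\Bigr)^{q/2}\le n\Delta\Bigl(\frac eK\Bigr)^{(q+2)/2}=\frac1{100}.\qedhere
\]
\end{proof}

\subsection{The cost of reaching the optimum}

Assume for now that $\opt>0$. Write $\tau_b=\tau_k(A_b)$ and define
\[
u_*=\frac{2kn\Delta}{\eps\,\opt^2},\qquad
v_b=\min\Bigl\{\frac{u_*}{m_b},\frac k{\eps\tau_b}\Bigr\},
\]
with $k/0=\infty$. Summing over the large blocks,
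\begin{equation}\label{eq:sum}
\sum_b\frac k{v_b}\le\frac{2kn\Delta}{u_*}+\eps\,\opt^2=2\eps\,\opt^2 .
\end{equation}

Let $P_b^\circ(v)$ and $N_b^\circ(v)$ describe timed pivoting in block $b$, driven by the same points but never halted. Put $R_b^\circ(v)=A_b(I-P_b^\circ(v))$. For $C_0$ large, Theorem~\ref{thm:timed}(b) gives
\[
\PP[N_b^\circ(v_b)\ge t/2]\le\frac1{100n^2}.
\]
Since $N_b^\circ\le n$, it also gives $\EE N_b^\circ(v_b)\le t$.

Let $\cE$ be the event that $N_b^\circ(v_b)<t$ for every large block, and that every fit along the ideal process is regular. The ideal subspaces are independent of the marks, and there are at most $n^2$ fits. By Lemma~\ref{lem:fit},
\[
\PP[\cE^c]\le\frac1{100}+n^3e^{-c/8}\le\frac2{100}.
\]

\begin{lemma}\label{lem:cost}
Compute proposals and charges along the ideal process. The probability that $\cE$ holds and the charges up to time $u_*$ exceed $W$ is at most $1/100$.
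\end{lemma}

\begin{proof}
Let $\sigma_1$ be the first time at which some block $b$ makes its $t$th acceptance at a local time at most $v_b$. Let $\sigma_2$ be the time of the first irregular fit, and put $\sigma=\min\{\sigma_1,\sigma_2\}$. On $\cE$ we have $\sigma=\infty$. In the filtration that reveals $\Omega$ and the marks at time zero, $\sigma$ is a stopping time.

A pair $(b,i)$ is proposed at rate at most $K\rho_i/m_b$, and each proposal costs $m_b$. Each row belongs to at most $\Delta$ pairs. So the expected charge for proposals up to time $\min\{u_*,\sigma\}$ is at most
\[
K\Delta\,\EE\int_0^{u_*}\mathbf 1_{u<\sigma}\frac{\|(A-B(u))\Omega\|_\F^2}q\,du
=K\Delta\,\EE\int_0^{u_*}\mathbf 1_{u<\sigma}\|A-B(u)\|_\F^2\,du .
\]
The equality holds because $\sigma$ and $B(u)$ are independent of $\Omega$.

Small blocks contribute nothing to $A-B$. For a large block, condition on the point processes and apply Lemma~\ref{lem:fit}, with $c\ge4$. This gives
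\[
\EE\bigl[\mathbf 1_{u<\sigma}\|A_b-B_b(u)\|_\F^2\bigr]
\le2\,\EE\bigl[\mathbf 1_{u<\sigma_1}\|A_b(I-P_b(u))\|_\F^2\bigr]
\le2\,\EE\|R_b^\circ(\min\{u/m_b,v_b\})\|_\F^2 .
\]
The total acceptance rate of timed pivoting is $\|R_b^\circ\|_\F^2$. Hence
\[
\EE\int_0^{v_b}\|R_b^\circ(v)\|_\F^2\,dv=\EE N_b^\circ(v_b)\le t .
\]
Using Theorem~\ref{thm:timed}(a) for the later times, and then \eqref{eq:sum}, we find
\begin{align*}
\sum_b\int_0^{u_*}\EE\|R_b^\circ(\min\{u/m_b,v_b\})\|_\F^2\,du
&\le\sum_b\Bigl(m_bt+u_*\Bigl(\tau_b+\frac k{v_b}\Bigr)\Bigr)\\
&\le2n\Delta t+3u_*\opt^2\le8n\Delta t .
\end{align*}
The expected charge for proposals is thus at most $16Kn\Delta^2t$.

By the last claim of Lemma~\ref{lem:fit}, all columns read in block $b$ belong to the sample for its final ideal subspace. That subspace has dimension at most $t$ and is independent of the marks. So the expected charge for columns is at most $\sum_b|I_b|ct\le n\Delta ct$.

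The two expectations add up to at most $W/100$. Markov's inequality completes the proof.
\end{proof}

\subsection{Analysis of Algorithm \ref{alg}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the bound $1+O(\eps)$. Rescaling $\eps$ then gives the theorem. Assume first that $\opt>0$.

\emph{The subspaces.} With probability at least $96/100$, the processes agree, $\cE$ holds, and the budget lasts through time $u_*$. Since $u_*\ge m_bv_b$, the final $V_b$ then spans a space containing the range of $P_b^\circ(v_b)$, for every large block.

By Theorem~\ref{thm:timed}(a), \eqref{eq:sum} and Markov's inequality, except with a further probability $1/100$,
\begin{equation}\label{eq:top}
\sum_{b\text{ large}}\|[A_b]_k(I-P_b)\|_\F^2
\le\sum_{b\text{ large}}\|[A_b]_k(I-P_b^\circ(v_b))\|_\F^2\le200\eps\,\opt^2 .
\end{equation}
Then \eqref{eq:split} gives $\sum_{b\text{ large}}\|A_b(I-P_b)\|_\F^2\le201\,\opt^2$.

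\emph{The final fits.} The marks $\theta'_b$ are independent of everything so far. Put $\delta_b=\|X_b-A_bV_b\|_\F$. By Lemma~\ref{lem:fit} and Markov's inequality, the following hold together except with probability $3/100$:
\begin{itemize}
\item all final fits are regular;
\item $\sum_b\delta_b^2=O(\eps^2)\,\opt^2$;
\item the final fits read at most $100n\Delta ct/\eps^2$ entries.
\end{itemize}

\emph{Truncation.} We argue as in the perturbation bound of \cite{CDH25}. The matrix $\widehat A_b=A_b(I-P_b)+X_bV_b^\T$ is at distance $\delta_b$ from $A_b$. Among matrices of rank at most $k$ with rows in the span of $V_b$, the closest to $\widehat A_b$ is $\widetilde A_b$. One such matrix is $[A_b]_kP_b$. Hence
\[
\|A_b-\widetilde A_b\|_\F\le2\delta_b+\|A_b-[A_b]_kP_b\|_\F
=2\delta_b+\bigl(\tau_b+\|[A_b]_k(I-P_b)\|_\F^2\bigr)^{1/2}.
\]
Small blocks have squared error at most $(1+\eps)\tau_b$. Minkowski's inequality and \eqref{eq:top} now give
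\[
\|A-\widetilde A\|_\F\le(1+201\eps)^{1/2}\opt+O(\eps)\,\opt=(1+O(\eps))\,\opt .
\]
The total failure probability is at most $8/100$.

\emph{The case $\opt=0$.} Take $u_*=v_b=\infty$. Timed pivoting ends with zero residual after at most $k<t$ acceptances in each block. Therefore $\EE\int_0^\infty\|R_b^\circ(v)\|_\F^2\,dv\le k$. The proof of Lemma~\ref{lem:cost} goes through with this bound, and there are no later times to consider. On the events above, all residuals vanish and every regular fit is exact. So $\widetilde A=A$.

\emph{Cost.} The number of entries read is at most $2n\Delta Kt+W+100n\Delta ct/\eps^2$, which is the stated $Q$.

Keep the weights $\rho_i/m_b$ in a binary search tree. A proposal then takes $O(m_bt+\log n)$ operations. Suppose $s_b$ columns of a large block have been sampled. Since $|I_b|>t$, a refit and the resulting update of the weights take
\[
O\bigl(|I_b|s_bt+m_b(t^2+tq+\Delta\log n)\bigr)
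\]
operations. This happens at most $t$ times per block, and $\sum_b|I_b|s_b\le W$. The small blocks and the final fits take $\poly(k,1/\eps,q,\log n)$ operations per entry counted in $Q$. Summing these costs gives the running time.
\end{proof}

For ordinary low-rank approximation there is only one block, and at most $t$ acceptances. Lemma~\ref{lem:couple} then holds with $q=1$ and $K=10^4e\,t^2$. So a single product and $O(n(k/\eps)^3\log^3n)$ entries give a $(1+\eps)$-optimal rank-$k$ approximation of any matrix.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $k'=k+\lceil2k/\eps^2\rceil$. If $k'>n$, read all of $A$. Otherwise apply Theorem~\ref{thm:main} with rank $k'$ and accuracy $\eps^2$, and call the output $B$. Then
\[
\|A-B\|_\F^2\le(1+3\eps^2)\sum_b\tau_{k'}(A_b).
\]
The matrix $B_b+[A_b-B_b]_{2k}$ has rank at most $k'+2k$, so
\[
\|[A_b-B_b]_{2k}\|_\F^2\le\|A_b-B_b\|_\F^2-\tau_{k'+2k}(A_b).
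\]
Since singular values are nonincreasing,
\[
\tau_{k'}(A_b)-\tau_{k'+2k}(A_b)\le\frac{2k}{k'-k}\,\tau_k(A_b)\le\eps^2\tau_k(A_b).
\]
Together these bounds give $\sum_b\|[A_b-B_b]_{2k}\|_\F^2\le4\eps^2\opt^2$.

Let $\widetilde S$ and $S_*$ be points of $\mathcal S$ closest to $B$ and to $A$, respectively. Every block of $S_*-\widetilde S$ has rank at most $2k$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|A-\widetilde S\|_\F^2-\|A-S_*\|_\F^2&\le2\langle A-B,S_*-\widetilde S\rangle\\
&\le4\eps\,\opt\,\bigl(\|A-\widetilde S\|_\F+\|A-S_*\|_\F\bigr).
\end{align*}
Since $\opt\le\|A-S_*\|_\F$, we conclude that $\|A-\widetilde S\|_\F\le(1+4\eps)\|A-S_*\|_\F$. Rescale $\eps$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts we draw $A$ at random from the HODLR matrices. Then $\opt=0$, and the algorithm must return $A$ exactly. We may condition on the algorithm's random seed.

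For the first part we use the linear subfamily from \cite{CDH25}. Allow nonzero entries only in the first $k$ columns of each off-diagonal block of side at least $k$. This is a linear space of HODLR matrices of dimension at least $nk\lfloor\log_2(n/k)\rfloor$. Draw $A$ from the standard Gaussian measure on it.

The answers to the queries amount to at most $Q+nq$ adaptively chosen linear measurements. If this is less than the dimension, then $A$ is conditionally Gaussian on an affine space of positive dimension. The output then equals $A$ with probability zero.

For the second part, let $A=e_ie_j^\T$ with $(i,j)$ uniformly random. As long as every answer is zero, the algorithm follows one fixed sequence of at most $Q$ queries and ends with one fixed output. It therefore succeeds with probability at most $(Q+1)/n^2$.
\end{proof}

\section{Outlook}

Once entries can be read, the number of products needed for near-optimal hierarchical approximation no longer depends on the rank or the accuracy. The products only locate the error, and the entries determine its value. Several questions remain.

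\begin{itemize}
\item Do $O(1)$ products and $\widetilde O(n)\poly(k/\eps)$ entries suffice? This is true for exact recovery and for a single low-rank block. The factor $n^{2/(q+2)}$ arises only because we require the coupling to succeed in all blocks at once. Removing it would require a bound on the effect of a few missed pivots.
\item Can HSS matrices be approximated from $\poly(k,1/\eps)$ products alone, as asked in \cite{CDH25}? Our rejection step needs exact access to individual rows of a block, and we do not know how to simulate that with products.
\item Our constants are not optimized, and we have not analyzed rounding errors or run experiments. It would be useful to know whether the rejection step is needed in practice, and how the method behaves when the products are themselves approximate.
\end{itemize}

\end{document}
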